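\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sC}{\mathsf C}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Monotonicity of the diffusion constant near criticality]{The diffusion constant of planar percolation is increasing near the critical point}
\author{Claude}
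\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(p)$ be the diffusion constant of simple random walk on the infinite cluster of site percolation on the triangular lattice. Opening more sites creates shortcuts, but it also attaches dead ends, so it is not clear that $D$ should be monotone. We prove that $D$ is strictly increasing in a right neighbourhood of $p_c$. The slope of $\log D$ against $\log(p-p_c)$, over arbitrarily short intervals, converges to $\frac43\beta-\frac5{36}$, where $\beta\ge\frac34$ is the resistance exponent of critical percolation. The main new estimate shows that the derivative of the effective conductivity cannot oscillate on scales shorter than $p-p_c$.
\end{abstract}
\maketitle

\section{Introduction}

Random walk on a percolation cluster, the ``ant in the labyrinth'' of de Gennes \cite{dG}, is the basic model of transport in a disordered medium. Above the critical point the walk converges to a Brownian motion with some variance $D(p)$ \cite{DFGW,BB}. At the critical point it is subdiffusive \cite{Kes86}. The function $p\mapsto D(p)$ links the two regimes, and little is known about its shape.

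A first question is whether it is increasing. Van der Hofstad, Hulshof and Nagel \cite{HHN} record this as open on $\Z^d$, before turning to a tree-based model whose barely supercritical regime they compute. The difficulty is that $D$ is the ratio of two increasing functions, the conductivity and the density of the infinite cluster. The logarithmic derivative of the density blows up at $p_c$. That of the conductivity is an average weighted by the electrical current, which depends on the entire configuration.

There has been much recent progress nearby. On $\Z^d$, Gu and Zhao \cite{GZ} proved that the diffusivity is smooth above $p_c$, and Gu, Hutchcroft and Li \cite{GHL} proved that it has order $(p-p_c)^2$ in high dimensions. In the plane, {\DJ}ankovi\'c, Markering, Miller and Yuan \cite{DMMY} obtained the scaling limit of the walk at $p_c$, building on the continuum construction of \cite{MY}. None of these results determines the sign of $D'$.

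In this paper we determine the sign, and the size, of $D'$ in the barely supercritical regime on the triangular lattice. To our knowledge this is the first monotonicity result near $p_c$ on any Euclidean lattice.

\subsection{Random walk on the barely supercritical cluster}

We identify the triangular lattice with $\Z^2$, the edges being $\pm e_1,\pm e_2,\pm(e_1-e_2)$. Each site is open with probability $p$, and $p_c=1/2$.

\medskip
\textbf{The diffusion constant.} For $p>p_c$, simple random walk on the infinite cluster, drawn in the equilateral embedding and rescaled diffusively, converges to $\sqrt{D(p)}$ times a standard planar Brownian motion. By \cite{DFGW} (see also \cite{Bis}),
\begin{equation}\label{eq:D}
D(p)=\frac{\sigma(p)}{4\rho(p)},\qquad
\sigma(p)=\inf_\chi\frac12\,\E\sum_{y\sim0}\one_{\{0,y\text{ open}\}}\big(y_1+\chi(\tau_y\omega)-\chi(\omega)\big)^2 .
\end{equation}
Here $\rho(p)$ is the probability that a given edge lies in the infinite cluster, $\tau_y$ is the shift, and $\chi$ ranges over functions of finitely many sites. We call $\sigma$ the \emph{conductivity}.

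\medskip
\textbf{The resistance exponent.} At $p_c$, the resistance across a cluster of diameter $n$ is $n^{\beta+o(1)}$ for a constant $\beta\in[3/4,4/3]$ \cite{DMMY,MY}; see Theorem~\ref{thm:DMMY}.

\begin{thm}\label{thm:main}
There exist $p_c<p_0\le p_1<1$ such that $D$ is strictly increasing on $(p_c,p_0]$ and on $[p_1,1)$. Moreover,
\[
\lim_{p,q\searrow p_c,\ p\ne q}\ \frac{\log D(q)-\log D(p)}{\log(q-p_c)-\log(p-p_c)}=\frac43\beta-\frac5{36}\ \ge\ \frac{31}{36}.
\]
\end{thm}

The limit is obtained by treating the two factors in \eqref{eq:D} separately.

\begin{thm}[Logarithmic derivatives]\label{thm:der}
The functions $\sigma$ and $\rho$ are locally Lipschitz on $(p_c,1)$. As $p\searrow p_c$ through points of differentiability,
\[
(p-p_c)\frac{\sigma'(p)}{\sigma(p)}\to\frac43\beta,\qquad (p-p_c)\frac{\rho'(p)}{\rho(p)}\to\frac5{36}.
\]
\end{thm}

\subsection{On the limit in Theorem \ref{thm:main}}

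The current sees the cluster as a network whose mesh is the correlation length $L\approx(p-p_c)^{-4/3}$ and whose links have resistance $L^\beta$. This suggests $\sigma\approx L^{-\beta}$, while $\rho\approx L^{-5/48}$. We prove a sharp form of these relations along the way. Even exact asymptotics do not imply monotonicity, however, as the function $\eps^b(1+\eps\sin\eps^{-2})$ shows. The point of Theorem~\ref{thm:main} is that $q-p$ may be arbitrarily small compared with $p-p_c$.

\subsection{About the assumptions}

(1) We do not settle the full monotonicity problem. The compact interval $[p_0,p_1]$ remains open, and our $p_0$ is not effective.

(2) We work on the triangular lattice because we need the arm exponents and the scaling limits quoted in Section~\ref{sec:perc}. One of these comes from the preprints \cite{DMMY,MY}.

\subsection{About the proofs}

On a torus, the current is an orthogonal projection onto the space of divergence-free flows. Russo's formula then writes $\sigma'$ as a sum of squared distances to subspaces. These subspaces grow with $p$, so the triangle inequality compares $\sigma'(p)$ with $\sigma'(q)$. The error is the cost of rerouting the \emph{difference} of the two currents. We control it by a rerouting lemma, and by a decoupling lemma which shows that the current does not concentrate on rare local configurations.

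This reduces Theorem~\ref{thm:der} to regular variation of $\sigma$ and $\rho$. For $\sigma$ we approximate by an obstacle problem in a box, uniformly in $p$. The near-critical law is singular with respect to the critical one, so \cite{DMMY} does not apply directly. We transfer it using the cut-off scheme of Garban, Pete and Schramm \cite{GPS18a}.

Russo's formula for the conductivity is also used in \cite{GZ,GHL}. The choice of a scale with small defect in Section~\ref{sec:hom} is in the spirit of Armstrong and Smart \cite{AS}, and the moment count in Lemma~\ref{lem:imp} follows Kiss \cite{Kiss}. The passage from ratios to derivatives is a variant of the monotone density theorem \cite{BGT}.

\subsection{The structure of the paper}

Sections~\ref{sec:perc}--\ref{sec:torus} collect the known results and state our estimates. Section~\ref{sec:main} deduces the two theorems. The estimates are proved in Sections~\ref{sec:res}--\ref{sec:dens}.

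\section{Preliminaries: near-critical percolation}\label{sec:perc}

We write $\eps=p-p_c$, $|x|=\max(|x_1|,|x_2|)$, $B(z,n)=\{x:|x-z|\le n\}$ and $B(n)=B(0,n)$. Distances and diameters of sets of sites refer to $|\cdot|$. A set of sites is viewed as an induced subgraph with unit conductances. The norm of $L^k(\P)$ is $\|\cdot\|_k$. Constants $c,C$ do not depend on $p$, and we omit integer parts.

Let $(U_x)$ be independent uniform labels, $\omega_p=\{x:U_x\le p\}$ and $\omega_c=\omega_{p_c}$. Sites of $\omega_p\setminus\omega_c$ are \emph{sprinkled}. A configuration $G$ is \emph{intermediate} if $\omega_c\subset G\subset\omega_p$.

A site $x$ is \emph{$n$-important} in $G$ if at least two components of $(G\cap B(x,n))\setminus\{x\}$ contain both a neighbour of $x$ and a site at distance $n$ from $x$. This is the alternating four-arm event. For $n<1$ every site counts as important. Let $\cA(x,n)$ be the event that $x$ is $n$-important in some intermediate configuration.

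Let $\pi_4(n)$ and $\pi_4(m,n)$ be the critical four-arm probabilities, normalised as in \cite{GPS18a}. Put
\[
w(n)=n^2\pi_4(n),\qquad L=L(p)=\min\{n:w(n)\ge1/\eps\}.
\]
By \cite{SW,GPS13}, $w$ is regularly varying with index $3/4$. Hence $\eps w(L)\to1$, and $L$ is regularly varying in $\eps$ with index $-4/3$.

We use the classical near-critical theory \cite{Kes87,Nol}: box-crossing estimates for both colours at scales $O(L)$ as $p\searrow p_c$, quasi-multiplicativity, and the bound
\begin{equation}\label{eq:exp}
\P\big(\text{a $p$-closed path of diameter at least $r$ meets }B(z,r)\big)\le Ce^{-cr/L}.
\end{equation}
By \cite[Lemma 8.4]{GPS18a}, for $m\le n\le KL$,
\begin{equation}\label{eq:mixed}
\P\big(\text{some intermediate $G$ has four alternating arms across }B(n)\setminus B(m)\big)\le C_K\pi_4(m,n).
\end{equation}

Let $\omega^\delta$ be $\omega_c$ together with the sprinkled sites that are $\delta$-important in the sense of \cite{GPS18a}, at mesh $1/L$. This property lies between being $C\delta L$-important and being $c\delta L$-important in $\omega_c$.

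\begin{thm}[{\cite[Sections 7--8]{GPS18a}, \cite[Section 2.2]{GPS18b}}]\label{thm:GPS}
Rescale space by $L$ and let $p\searrow p_c$.
\begin{enumerate}
\item[(i)] For fixed $\delta$, $\omega^\delta$ converges in law in the quad-crossing space.
\item[(ii)] The probability that a fixed rectangle is crossed in exactly one of $\omega^\delta$ and $\omega_p$ tends to zero as $p\searrow p_c$ and then $\delta\searrow0$.
\item[(iii)] The probability that $\omega_p$ crosses a fixed annulus converges.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1, Corollary 1.2]{DMMY}, \cite{MY}}]\label{thm:DMMY}
There are $\beta\in[3/4,4/3]$ and $\fq_n=n^{\beta+o(1)}$ with the following property. Take critical percolation in a rhombus of side $n$, rescaled to unit size. Equip its $j$th largest cluster with its embedding in the plane and with the effective resistance divided by $\fq_n$. Jointly with the convergence of the loops to $\mathrm{CLE}_6$, this space converges in law to the corresponding gasket, in the Gromov--Hausdorff topology for compact spaces carrying a continuous map. The limiting metric is a resistance metric, and it is a measurable function of the $\mathrm{CLE}_6$.
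\end{thm}

The statement in \cite{DMMY} displays the laws of the clusters. We use the joint form in which it is proved there, namely by identifying each subsequential limit with the resistance metric of the limiting loops. We need it only for clusters away from the boundary. The loops and the quad crossings converge jointly and determine each other in the limit \cite{GPS13,HS}.

Apply Theorem~\ref{thm:DMMY} to the same interior clusters in rhombi of sides $n$ and $\lambda n$. By convergence of types, $\fq_{\lambda n}/\fq_n$ converges. So $\fq_n$ is regularly varying, with index $\beta$. Potter's bounds \cite{BGT} give, for $m\le n$,
\begin{equation}\label{eq:potter}
w(m)\le C(m/n)^{1/2}w(n),\qquad c(m/n)^{3/2}\fq_n\le\fq_m\le C(m/n)^{1/2}\fq_n .
\end{equation}

Let $I(z,m)$ be the number of $x\in B(z,4m)$ for which $\cA(x,m/2)$ holds. Let $I^{\mathrm s}(z,m)$ be the number of these that are sprinkled.

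\begin{lem}[Important sites]\label{lem:imp}
\textup{(a)} For every $k$,
\[
\|I(z,m)\|_k\le C_k(1+m/L)^2w(m\wedge L),\qquad \|I^{\mathrm s}(z,m)\|_k\le C_k(1+m/L)^2 .
\]
\textup{(b)} Fix $K$ and $\delta$. With probability tending to one as $p\searrow p_c$ and then $\delta'\searrow0$, the sprinkled $x\in B(KL)$ satisfying $\cA(x,\delta L)$ are more than $\delta'L$ apart and are $\delta'L$-important in $\omega_c$.
\end{lem}

\begin{proof}
(a) Let $m\le L$ and take $k$ distinct sites in $B(z,4m)$. Let $d_1\le\dots\le d_{k-1}$ be the edge lengths of their minimal spanning tree, and put $d_0=1$, $d_k=m$. Between the scales $C_kd_i$ and $d_{i+1}/C_k$ the sites form $k-i$ well separated groups. If all of them satisfy $\cA(\cdot,m/2)$, then each group is surrounded by an annulus with these radii in which the event in \eqref{eq:mixed} occurs. The annuli are disjoint and contain none of the $k$ sites. By quasi-multiplicativity the probability is at most $C_k\pi_4(m)\prod_{i=1}^{k-1}\pi_4(d_i)$. Requiring the sites to be sprinkled multiplies this bound by $\eps^k$.

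At most $C_km^2\prod_{i=1}^{k-1} d_i^2$ tuples have the $d_i$ in given dyadic ranges. Summing with \eqref{eq:potter} proves (a) for $m\le L$. For larger $m$, cover by boxes of side $L$.

(b) Count pairs of sprinkled sites $x\in B(KL)$ and $v\ne x$ with $|v-x|\le\delta'L$ for which $\cA(x,\delta L)$ and $\cA(v,|v-x|/3)$ hold. By the same argument their expected number is at most $C_{K,\delta}\,\eps w(\delta'L)$, which tends to zero. In the absence of such a pair the separation is clear.

Suppose now that $x$ is $\delta L$-important in an intermediate $G$ but not $\delta'L$-important in $\omega_c$. Remove the other sprinkled sites of $G\cap B(x,\delta'L)$ one at a time. At some removal, say of $v$, the site $x$ ceases to be $3\delta'L$-important. Then $v$ was pivotal for an open arm, so $\cA(v,|v-x|/3)$ holds and $(x,v)$ is such a pair.
\end{proof}

\section{Preliminaries: resistance estimates}\label{sec:prelres}

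A \emph{flow} on $G$ is an antisymmetric function on its oriented edges, extended by zero. We write $\En(\theta;A)$ for the sum of $\theta(e)^2$ over edges meeting $A$, and $\En(\theta)$ for the full sum. The net flow into $x$ is $\dv\theta(x)$, and $[\theta](A)=\sum_{x\in A}|\dv\theta(x)|$. Gradients are taken on the edges of the configuration at hand.

Let $\sR(z,n)$ be the largest effective resistance between $y$ and $y'$ in $(G\setminus\{x\})\cap B(z,3n)$. The maximum is over all intermediate $G$, all sites $x$, and all $y,y'$ connected in $(G\setminus\{x\})\cap B(z,n)$. Taking $x$ far away covers the case where nothing is removed. Let $\sC(z,n)$ be the effective conductance in $\omega_p$ between $B(z,n)$ and the complement of $B(z,2n)$.

\begin{lem}[Resistances are not too large]\label{lem:R}
For every $k$, $\|\sR(z,n)\|_k\le C_k(1+n/L)^2\fq_n$.
\end{lem}

\begin{lem}[Resistances are not too small]\label{lem:C}
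For every $k$, $\|\sC(z,n)\|_k\le C_k(1+n/L)^2/\fq_{n\wedge L}$.
\end{lem}

\begin{lem}[Rerouting]\label{lem:reroute}
Let $G$ agree with an intermediate configuration on $B=B(z,8m)$, and let $x\in G\cap B(z,m)$ not be $m$-important in $G$. For every flow $\theta$ on $G$ there is a flow $\theta'$ on $G\setminus\{x\}$, equal to $\theta$ outside $B$, such that
\[
\En(\theta-\theta')\le C\big(1+\sR(z,2m)\sC(z,2m)\big)\En(\theta;B),\qquad [\theta'](G)\le[\theta](G),
\]
and $|\langle\theta-\theta',\nabla f\rangle|\le Cm[\theta](B)$ for every $1$-Lipschitz function $f$.
\end{lem}

We prove Lemmas~\ref{lem:R} and \ref{lem:reroute} in Section~\ref{sec:res}, and Lemma~\ref{lem:C} in Section~\ref{sec:obst}. Put
\[
W(z,m)=I(z,m)\big(1+\sR(z,2m)\sC(z,2m)\big).
\]
This depends only on the labels in $B(z,8m)$. By the lemmas above,
\begin{equation}\label{eq:W}
\|W(z,m)\|_k\le C_k(1+m/L)^8w(m\wedge L).
\end{equation}

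We also need coordinates of low energy. For $z\in m\Z^2$ let $\psi_z$ be an optimal potential for $\sC(z,m)$, with values in $[0,1]$, equal to $1$ on $B(z,m)$ and to $0$ outside $B(z,2m)$. Then $g_m=\sum_zz\psi_z/\sum_z\psi_z$ satisfies
\begin{equation}\label{eq:g}
|g_m(x)-x|\le2m,\qquad\En(\nabla g_m;A)\le Cm^2\sum_{z\in m\Z^2:\ \dist(z,A)\le3m}\sC(z,m).
\end{equation}

\section{The current on the torus}\label{sec:torus}

Consider the torus of side $N$, where $N$ is a power of two and $N\ge10^6L^2$. Let $\cZ(G)$ be the space of divergence-free flows on $G$. The \emph{current} $\theta_G$ is the orthogonal projection of the edge function $\nabla x_1$ onto $\cZ(G)$. On the edges of $G$ it equals $\nabla h$, where $h$ is harmonic and $h-x_1$ is periodic. This $h$ minimises the energy among functions for which $h-x_1$ is periodic. Write $\theta_p=\theta_{\omega_p}$ and $\sigma_N(p)=N^{-2}\,\E\,\En(\theta_p)$.

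If $G'\subset G$ then $\cZ(G')\subset\cZ(G)$, and therefore
\begin{equation}\label{eq:pyth}
\En(\theta_G)-\En(\theta_{G'})=\En(\theta_G-\theta_{G'})=\dist(\theta_G,\cZ(G'))^2 ,
\end{equation}
the distance being taken in the norm $\En^{1/2}$. Russo's formula becomes
\begin{equation}\label{eq:russo}
p\,\sigma_N'(p)=N^{-2}\,\E\,\Delta_p(\theta_p),\qquad\text{where}\quad\Delta_p(\vartheta)=\sum_x\dist\big(\vartheta,\cZ(\omega_p\setminus\{x\})\big)^2 .
\end{equation}

Averaging the first coordinate of $g_L(x)-x$ over translations gives a test function in \eqref{eq:D}, which can also be used on the torus. By convexity, \eqref{eq:g} and Lemma~\ref{lem:C},
\begin{equation}\label{eq:upper}
\sigma(p),\ \sigma_N(p)\le C/\fq_L .
\end{equation}

\begin{lem}[Decoupling]\label{lem:dec}
If $r\ge L$ and $V\ge0$ depends only on the labels in $B(z,r)$, then
\[
\E\big[V\,\En(\theta_p;B(z,r))\big]\le C\|V\|_2\,(r/L)^9L^2/\fq_L .
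\]
\end{lem}

\begin{prop}[The conductivity]\label{prop:sigma}
For every $p\in(p_c,1)$, $\sigma_N(p)\to\sigma(p)$ as $N\to\infty$. As $p\searrow p_c$, the product $\sigma(p)\fq_{L(p)}$ converges to a positive finite limit. In particular $\sigma$ is regularly varying in $\eps$ with index $4\beta/3$.
\end{prop}

\begin{prop}[The density]\label{prop:rho}
The function $\rho$ is locally Lipschitz, and regularly varying in $\eps$ with index $5/36$. It satisfies $\rho''\le C\rho/\eps^2$ in the sense of distributions.
\end{prop}

These three results are proved in Sections~\ref{sec:dec}, \ref{sec:hom} and \ref{sec:dens}.

\section{Monotonicity: proof of Theorems \ref{thm:main} and \ref{thm:der}}\label{sec:main}

The proof has four steps. In the first two, $q$ plays the role of the parameter in Sections~\ref{sec:perc} and \ref{sec:prelres}. Thus $\eps=q-p_c$ and $L=L(q)$. We take $p\in[q-\eps/2,q]$, so that $L(p)\asymp L$, and we take $N\ge10^6L(p)^2$.

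\medskip
\textbf{First step: the cost of deleting a site.}
Let $\vartheta\in\cZ(\omega_q)$. For $x\in\omega_q$, let $m$ be the least power of two such that $x$ is not $m$-important in $\omega_q$. Choose $z\in m\Z^2$ with $x\in B(z,m)$. The flow produced by Lemma~\ref{lem:reroute} is again divergence-free, and at most $I(z,m)$ sites give rise to the pair $(z,m)$. Hence these sites contribute at most $CW(z,m)\En(\vartheta;B(z,8m))$ to $\Delta_q(\vartheta)$. They contribute nothing unless a closed path of diameter at least $m/2-1$ meets $B(z,2m)$. For $m>N/100$ we instead bound the contribution of each site by $\En(\vartheta)$.

Let $r_0$ be the power of two in $[L,2L)$, and group all scales $m\le r_0$ together. We obtain
\begin{equation}\label{eq:op}
\Delta_q(\vartheta)\le\sum_{\substack{r_0\le r\le N\\ r\text{ dyadic}}}\ \sum_{z\in r\Z^2}V(z,r)\,\En(\vartheta;B(z,10r))\qquad\text{for all }\vartheta\in\cZ(\omega_q),
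\end{equation}
where $V(z,r)$ depends only on the labels in $B(z,10r)$. The first weight is
\[
V(z,r_0)=C\sum_{m\le r_0}\ \max_{z'\in m\Z^2\cap B(z,r_0)}W(z',m).
\]
Bounding the maximum through eighth moments, \eqref{eq:W} and \eqref{eq:potter} give
\[
\|V(z,r_0)\|_8\le C\sum_{m\le r_0}(L/m)^{1/4}w(m)\le C/\eps .
\]
For $r>r_0$ the weight contains the indicator of a long closed path, so \eqref{eq:exp} applies. Altogether,
\begin{equation}\label{eq:V}
\|V(z,r)\|_4\le C_M\,\eps^{-1}(r/L)^{-M}\qquad\text{for every }M.
\end{equation}
Taking $\vartheta=\theta_q$ and using \eqref{eq:russo} and Lemma~\ref{lem:dec}, we get
\begin{equation}\label{eq:lip}
0\le\sigma_N'(q)\le\frac C{\eps\fq_L}.
\end{equation}

\medskip
\textbf{Second step: the derivative cannot rise quickly.}
Since $\cZ(\omega_p\setminus\{x\})\subset\cZ(\omega_q\setminus\{x\})$, we have $\Delta_q(\theta_p)\le\Delta_p(\theta_p)$. Moreover $\Delta_q^{1/2}$ is a seminorm. With $\vartheta=\theta_q-\theta_p\in\cZ(\omega_q)$, the triangle inequality and \eqref{eq:russo} yield
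\begin{equation}\label{eq:tri}
\sqrt{q\,\sigma_N'(q)}\le\sqrt{p\,\sigma_N'(p)}+\sqrt{N^{-2}\,\E\,\Delta_q(\vartheta)} .
\end{equation}

Write $B=B(z,10r)$. By \eqref{eq:pyth}, translation invariance and \eqref{eq:lip},
\[
\E\,\En(\vartheta;B)\le Cr^2\big(\sigma_N(q)-\sigma_N(p)\big)\le\frac{Cr^2}{\fq_L}\,\frac{q-p}\eps .
\]
By Lemma~\ref{lem:dec}, applied to $\theta_p$ and to $\theta_q$,
\[
\E\big[V(z,r)^2\En(\vartheta;B)\big]\le C\|V(z,r)\|_4^2\,(r/L)^9L^2/\fq_L .
\]
We combine these by the Cauchy--Schwarz inequality, and sum in \eqref{eq:op} using \eqref{eq:V}. This gives
\[
N^{-2}\,\E\,\Delta_q(\vartheta)\le\frac C{\eps\fq_L}\Big(\frac{q-p}\eps\Big)^{1/2}.
\]
Squaring \eqref{eq:tri} and using \eqref{eq:lip}, we arrive at
\begin{equation}\label{eq:semi}
\sigma_N'(q)\le\sigma_N'(p)+\frac C{\eps\fq_L}\Big(\frac{q-p}\eps\Big)^{1/4}.
\end{equation}

\medskip
\textbf{Third step: from ratios to derivatives.}
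Integrate \eqref{eq:lip} and \eqref{eq:semi} and let $N\to\infty$, using Proposition~\ref{prop:sigma}. It follows that $\sigma$ is locally Lipschitz. Also, with $\eps=p-p_c$ again, $p$ close to $p_c$ and $0<\tau\le1/2$, at every point of differentiability
\[
\frac{\sigma(p+\tau\eps)-\sigma(p)}{\tau\sigma(p)}-C\tau^{1/4}\le\frac{\eps\sigma'(p)}{\sigma(p)}\le\frac{\sigma(p)-\sigma(p-\tau\eps)}{\tau\sigma(p)}+C\tau^{1/4}.
\]
Put $b=4\beta/3$. By regular variation, the two outer fractions tend to $((1+\tau)^b-1)/\tau$ and $(1-(1-\tau)^b)/\tau$ as $p\searrow p_c$. Letting $\tau\searrow0$ shows that $\eps\sigma'/\sigma\to b$.

By Proposition~\ref{prop:rho} the same argument applies to $\rho$, with $b=5/36$. This proves Theorem~\ref{thm:der}. Integrating $(\log D)'=\sigma'/\sigma-\rho'/\rho$ gives the limit in Theorem~\ref{thm:main}. The limit is positive, so $D$ is strictly increasing near $p_c$.

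\medskip
\textbf{Fourth step: high density.}
Let $\vartheta\in\cZ(\omega_p\setminus\{x\})$. The flow $\theta_p-\vartheta$ is divergence-free and equals $\theta_p$ on the edges at $x$. So at each neighbour $y$ of $x$, the other five edges carry energy at least $\theta_p(x,y)^2/5$. Each of these edges is counted at most twice. Hence $\Delta_p(\theta_p)\ge2(1+\frac1{10})\En(\theta_p)$, and so $p\sigma'\ge2.2\,\sigma$ almost everywhere.

By Russo's formula, $p\rho'/\rho$ is the conditional mean number of pivotal sites. Apart from the two ends of the edge, a pivotal site lies on a circuit around the edge whose other sites are closed. A Peierls sum shows that $p\rho'/\rho\to2$ as $p\to1$. Thus $D$ is strictly increasing near $1$. \qed

\section{Proofs of the resistance estimates}\label{sec:res}

\subsection{Proof of Lemma \ref{lem:R}}

Consider families of edge-disjoint paths in $\omega_c\cap B(z,n)$, each of diameter at least $n/10$. For each path take the resistance between its endpoints in $\omega_c\cap B(z,3n)$, and sum over the family. Let $S(z,n)$ be the largest such sum.

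\emph{The variables $S(0,n)/\fq_n$ are tight.} The size of a family is tight, by Menger's theorem, the box-crossing estimates and the BK inequality. Let $T$ be the largest single resistance. Given the configuration in $B(n)$, it is a decreasing function of the other sites. By Harris' inequality, conditioning on a closed circuit in $B(3n)\setminus B(n)$ makes $T$ stochastically larger. This event has probability bounded below. On it, $T$ is at most the resistance diameter of a macroscopic cluster inside $B(3n)$. Theorem~\ref{thm:DMMY} now gives tightness.

\emph{They have bounded moments.} Let $n$ be dyadic and $m=n/j$, with $j$ a large power of two. Cut each path into pieces of diameter between $m/10$ and $m/2$. The triangle inequality for resistances and Rayleigh's principle give $S(0,n)\le\sum_zS(z,m)$, a sum over $Cj^2$ points of $\frac m2\Z^2$. This sum splits into boundedly many sums of independent terms. Write $s_n=S(0,n)/\fq_n$. Rosenthal's inequality and \eqref{eq:potter} give, for $k\ge8$,
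\[
\|s_n\|_k\le C_k\big(j^{-1/4}\|s_m\|_k+j^2\|s_m\|_1\big).
\]
Choose $j$ with $C_kj^{-1/4}\le1/3$. For every $t$ we have $\|s_m\|_1\le t+\|s_m\|_k\P(s_m>t)^{1-1/k}$. By tightness we can therefore choose $t$ so that $\|s_n\|_k\le\frac23\|s_m\|_k+C$. Thus $\|s_n\|_k$ is bounded over dyadic $n$.

\emph{General paths.} Take $G,x,y,y'$ as in the definition of $\sR(z,n)$. Let $A$ be a minimal set of sprinkled sites of $G\cap B(z,n)$ such that $y$ and $y'$ are connected in $((\omega_c\cap B(z,2n))\cup A)\setminus\{x\}$. Let $\gamma$ be a simple path connecting them there.

We cut $\gamma$ into pieces. At the current site $v$, let $m$ be the largest power of two with
\[
100m\le\min(|v-x|,|v-y|,|v-y'|,n),
\]
and follow $\gamma$ until it leaves $B(v,m)$. If there is no such $m$, take one step; this happens at most $C$ times. The pieces of scale $m$ lie in boundedly many boxes $B(z',4m)$ with $z'\in m\Z^2$. The boxes $B(z',12m)$ avoid $x$ and lie in $B(z,3n)$.

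Within one such box, the pieces without sprinkled sites contribute at most $S(z',4m)$ to the resistance. By minimality, a sprinkled site on a piece is pivotal for the connection from $y$ to $y'$. It is far from $x,y,y'$, so it is $m$-important in $\omega_c\cup A$, and it is counted by $I^{\mathrm s}(z',m)$. Split the remaining pieces at these sites. Writing $\sR_c$ for $\sR$ at $p=p_c$, we get
\[
\sR(z,n)\le C+C\sum_{\substack{m\le n/100\\ m\text{ dyadic}}}\ \max_{z'\in m\Z^2\cap B(z,3n)}\Big(S(z',4m)+I^{\mathrm s}(z',m)\big(1+\sR_c(z',4m)\big)\Big).
\]
For $k\ge8$, the maximum costs a factor $C(n/m)^{1/4}$ in $L^k$, and \eqref{eq:potter} makes the sum converge. Apply this first at $p_c$, where $I^{\mathrm s}=0$, to get $\|\sR_c(z,n)\|_k\le C_k\fq_n$. Then apply it at $p$, using Lemma~\ref{lem:imp}(a). \qed

\subsection{Proof of Lemma \ref{lem:reroute}}

Write $\theta$ as a positive combination of simple paths and cycles that follow the direction of $\theta$, with the paths running from sources to sinks. The paths have total weight $[\theta](G)/2$. We modify those paths and cycles $\gamma$ that visit $x$.

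Call $\gamma$ \emph{long} if it leaves $B(z,4m)$ when followed from $x$ in each of the two directions. Since $x$ is not $m$-important, the two neighbours of $x$ on a long $\gamma$ are connected in $(G\setminus\{x\})\cap B(z,2m)$. Replace the two edges at $x$ by a unit flow between these neighbours that avoids $x$, stays in $B(z,6m)$, and has energy at most $\sR(z,2m)$.

Discard every cycle that is not long. From a path that is not long, discard $x$ together with a half that stays in $B(z,4m)$. This moves one endpoint by at most $Cm$, or removes the path. It gives the last two assertions of the lemma.

The discarded parts are bounded edgewise by $|\theta|$. Let $\psi$ be the optimal potential for $\sC(z,2m)$. It varies by at least $1$ along every long $\gamma$. The total weight of the long $\gamma$ is therefore at most
\[
\sum_e|\theta(e)|\,|\nabla\psi(e)|\le\big(\sC(z,2m)\,\En(\theta;B)\big)^{1/2}.
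\]
The energy bound follows from the triangle inequality. \qed

\section{The obstacle problem: proof of Lemma \ref{lem:C}}\label{sec:obst}

Let $f(x)$ be either $x_1$ or $|x|$. For finite $G$ and $a>0$ put
\begin{equation}\label{eq:Phi}
\Phi(G,a)=\min_{|u-f|\le a\text{ on }G}\En(\nabla u)=\max_\theta\big\{2\langle\theta,\nabla f\rangle-2a[\theta](G)-\En(\theta)\big\},
\end{equation}
where $\theta$ ranges over flows on $G$. The second equality is convex duality, and the maximiser is $\theta=\nabla u$ for a minimiser $u$. The function $\Phi$ increases with $G$ and is additive over components. Insert the maximiser into the formula for $\Phi(G,a/2)$, and use $f\circ g_m$ as a test function. This gives
\begin{equation}\label{eq:Phibd}
a[\theta](G)\le\Phi(G,a/2),\qquad\Phi(\omega_p\cap B(n),a)\le\En(\nabla g_m;B(n))\quad\text{if }2m\le a .
\end{equation}

Fix $a,\kappa\in(0,1/4]$. At scale $n$ write
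\[
Q_j=B((1-j\kappa)n),\qquad\hat\Phi(G)=\fq_nn^{-2}\Phi(G,an).
\]
Let $\cO$ be the event that the four rectangles forming $Q_1\setminus Q_2$ have lengthwise closed crossings. Define
\[
\Psi(\omega)=\sum_{\cK}\min\Big(1,\frac{\dist(\cK,Q_0^c)}{\kappa n}\Big)\hat\Phi(\cK),
\]
where the sum runs over the open clusters contained in $Q_0$. Then
\begin{equation}\label{eq:sand}
\one_{\cO}\,\hat\Phi(\omega\cap Q_2)\le\Psi(\omega)\le\hat\Phi(\omega\cap Q_0).
\end{equation}

\begin{lem}[The critical limit]\label{lem:crit}
At $p_c$, as $n\to\infty$, the pair $(\Psi,\one_\cO)$ converges jointly with the rescaled configuration to a finite measurable function of the quad-crossing limit. In particular $\hat\Phi(\omega_c\cap Q_2)$ is tight.
\end{lem}

\begin{proof}
Let $\cK$ be a cluster with resistance metric $R$. The least energy of a flow with divergence $\mu$ is $\mathcal R(\mu)=-\frac12\iint R\,d\mu\,d\mu$. Optimising \eqref{eq:Phi} over scalar multiples gives
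\[
\Phi(\cK,a)=\max_\mu\frac{(\int f\,d\mu-a)_+^2}{\mathcal R(\mu)},
\]
over signed measures of mass zero and total variation at most one.

This formula also makes sense on a limiting gasket. There the measures form a weakly compact set, and $\mathcal R$ is continuous on it. Also $\mathcal R(\mu)>0$ for $\mu\ne0$. Indeed, $(\int v\,d\mu)^2$ is at most $\mathcal R(\mu)$ times the energy of $v$, and the domain of the resistance form is dense in the continuous functions \cite{Kig}. So the denominator is bounded below wherever the numerator is positive. Transporting measures along Gromov--Hausdorff correspondences now shows that the maximum is finite, and continuous under the convergence in Theorem~\ref{thm:DMMY}.

Only clusters of diameter at least $an$ contribute to $\Psi$, and their number is tight. Apply Theorem~\ref{thm:DMMY} in $B(2n)$, and recall that rectangle crossings are continuity sets for the limit \cite{SS}. Tightness follows from \eqref{eq:sand}, because $\cO$ is independent of $\omega_c\cap Q_2$ and has probability bounded below.
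\end{proof}

Let $\omega^{[s]}$ be $\omega_c$ together with the sprinkled sites $x$ that satisfy $\cA(x,s)$.

\begin{lem}[Stability]\label{lem:stab}
Let $n\le KL$ be large, and suppose that $\|\sC(0,m)\|_k\le A_k/\fq_m$ for all $k$ and all $m\le n$. For dyadic $s\le\kappa n/10$,
\[
\E\big(\hat\Phi(\omega_p\cap Q_3)-\hat\Phi(\omega^{[s]}\cap Q_2)\big)_+\le C\,\eps w(n)\,(s/n)^{1/4},
\]
where $C$ depends on $K,a,\kappa$ and $(A_k)$.
\end{lem}

\begin{proof}
Start from $G_p=(\omega_p\cap Q_3)\cup(\omega_c\cap Q_2)$ and lower $q$ from $p$ to $p_c$. When $q$ passes the label of $x\in Q_3$, delete $x$ unless it is $s$-important in the current graph $G_q$. The final graph is contained in $\omega^{[s]}\cap Q_2$. Given the past, each site of $\omega_q\cap Q_3$ is examined at rate $1/q\le2$.

Let $\theta$ be the optimal flow for $G_q$. Suppose that $m\le s$ is the least power of two for which $x$ is not $m$-important, and that $x\in B(z,m)$. Inserting the flow of Lemma~\ref{lem:reroute} in \eqref{eq:Phi} shows that deleting $x$ lowers $\Phi$ by at most
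\[
C\big(1+\sR(z,2m)\sC(z,2m)\big)\big(\En(\theta;B(z,8m))+m[\theta](B(z,8m))\big).
\]
By \eqref{eq:Phibd}, the sum of these bounds over all $x$ that are not $s$-important is at most
\[
C\,\Phi(\omega_p\cap Q_2,an/2)\sum_{\substack{m\le s\\ m\text{ dyadic}}}\ \max_{z\in m\Z^2\cap Q_2}W(z,m).
\]
By the hypothesis, \eqref{eq:g} and \eqref{eq:Phibd}, the first factor has $L^2$ norm at most $Cn^2/\fq_n$. The hypothesis and Lemmas~\ref{lem:imp} and \ref{lem:R} give $\|W(z,m)\|_8\le Cw(m)$. So the maximum has $L^2$ norm at most $C(n/m)^{1/4}w(m)\le C(m/n)^{1/4}w(n)$. Sum over $m$ and integrate over $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C}]
For a small absolute constant $\eta$, consider the statement
\[
\mathrm H(n_0):\qquad\P\big(\fq_m\sC(0,m)>T\big)\le\eta\quad\text{for all }m\le n_0 .
\]

We first show that $\mathrm H(n_0)$ implies $\|\sC(0,n)\|_k\le C_{k,K}T/\fq_n$ for all $n\le Kn_0$. Let $j\ge K$ be large and $m=n/j\ge1$. Call $z\in m\Z^2$ good if $\fq_m\sC(z,m)\le T$. By a Peierls argument, except with probability $Ce^{-cj}$, every path across $B(2n)\setminus B(n)$ crosses the small annulus of some good $z$. Every open crossing then has length at least $1$ for the weight $\sum_{z\text{ good}}|\nabla\psi_z|$. Hence
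\[
\sC(0,n)\le Cj^2T/\fq_m\le Cj^4T/\fq_n .
\]
For $j>n$ the last bound holds deterministically. The moment bounds follow.

Now take $f=|x|$, $n=12m$, $\kappa=1/4$ and $a=1/48$. A function within $m/4$ of $|x|$ separates $B(m)$ from $B(2m)^c$. Therefore $\fq_m\sC(0,m)\le C\hat\Phi(\omega_p\cap Q_3)$. By Lemma~\ref{lem:crit}, we can choose $T\ge1$ such that $C(\hat\Phi(\omega_c\cap Q_2)+1)\le T$ with probability at least $1-\eta/2$, for all $m$. We also take $T$ so large that $\mathrm H(n_0)$ holds for a large initial $n_0$.

Assume $\mathrm H(n_0)$, and let $n_0<m\le\min(2n_0,\delta_0L)$. Lemma~\ref{lem:stab} applies, with $s\asymp n$. By \eqref{eq:mixed}, $\omega^{[s]}=\omega_c$ on $Q_2$ except with probability $C\eps w(n)$. Thus
\[
\P\big(\fq_m\sC(0,m)>T\big)\le\eta/2+C_T\,\eps w(n)\le\eta/2+C_T'\delta_0^{1/2}\le\eta
\]
if $\delta_0$ is small. By induction $\mathrm H(\delta_0L)$ holds, which proves the lemma for $n\le L$. For $n>L$, use the maximum of $C(n/L)^2$ potentials $\psi_z$ of scale comparable to $L$.
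\end{proof}

We can now compare different values of $p$.

\begin{lem}[Near-critical comparison]\label{lem:comp}
Fix $K$ and let $n=KL(p)$. Then
\[
\limsup_{p\searrow p_c}\E\,\hat\Phi(\omega_p\cap Q_3)\le\liminf_{p\searrow p_c}\E\,\hat\Phi(\omega_p\cap Q_0).
\]
\end{lem}

\begin{proof}
Fix $\delta$. We first show that the law of $\omega^\delta$ in $B(2n)$ is contiguous with respect to the critical law. Let $A=(\omega^\delta\setminus\omega_c)\cap B(2n)$. By Lemma~\ref{lem:imp}, for suitable $k$ and $\delta'$, with probability close to one $A$ has at most $k$ sites and these are more than $\delta'L$ apart. Each of them is then $\delta'L/2$-important in $\omega_c\cup A$.

On this event, the law of $\omega_c\cup A$ has density at most $(1+2\eps I')^k$ with respect to the critical law. Here $I'$ is the number of $\delta'L/2$-important sites in $B(2n)$. By Lemma~\ref{lem:imp}(a) this density is bounded in $L^2$, which proves contiguity.

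By Lemma~\ref{lem:crit}, under the critical law $(\Psi,\one_\cO)$ is approximated in probability by continuous functions of the rescaled configuration. By contiguity the same holds for $\omega^\delta$. All our functionals are bounded in $L^2$, by \eqref{eq:Phibd} and Lemma~\ref{lem:C}. So Theorem~\ref{thm:GPS}(i) shows that the limits
\[
\Gamma_\delta=\lim_{p\searrow p_c}\E[\Psi(\omega^\delta);\,\omega^\delta\in\cO],\qquad P_\delta=\lim_{p\searrow p_c}\P(\omega^\delta\in\cO)
\]
exist. By the box-crossing estimates, $P_\delta$ is bounded below uniformly in $\delta$.

Write $o(1)$ for errors that vanish as $p\searrow p_c$ and then $\delta\searrow0$. Lemmas~\ref{lem:stab} and \ref{lem:imp}(b) give
\[
\E\big(\hat\Phi(\omega_p\cap Q_3)-\hat\Phi(\omega^\delta\cap Q_2)\big)_+=o(1).
\]
By Theorem~\ref{thm:GPS}(ii), we may replace $\{\omega^\delta\in\cO\}$ by $\{\omega_p\in\cO\}$ at cost $o(1)$. Now use \eqref{eq:sand}, with independence on the left and Harris' inequality on the right:
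\[
P_\delta\,\E\,\hat\Phi(\omega_p\cap Q_3)-o(1)\le\Gamma_\delta\le P_\delta\,\E\,\hat\Phi(\omega_p\cap Q_0)+o(1).\qedhere
\]
\end{proof}

\section{Decoupling the current: proof of Lemma \ref{lem:dec}}\label{sec:dec}

We first compare two configurations $\omega,\omega'$ that agree outside $B(z,s)$, where $L\le s\le N/100$. Let $\theta$ and $\theta'=\nabla h'$ be their currents. Fix boundedly many rectangles of diameter at most $s/4$ whose open crossings create a circuit $\Gamma$ in $B(z,9s)\setminus B(z,5s)$. Suppose that these crossings exist. The resistance between any two sites of $\Gamma$ in $\omega\cap B(z,10s)\setminus B(z,s)$ is then at most a sum $\sR_\Gamma$ of boundedly many variables $\sR(z',s/4)$. Put $\sC=\sC(z,2s)$ and $\En'=\En(\theta';B(z,10s))$. We claim that
\begin{equation}\label{eq:ins}
\En(\theta;B(z,s))\le C(1+\sR_\Gamma\sC)\,\En' .
\end{equation}

\emph{A potential.} Let $b$ be a value of $h'$ on $\Gamma$. We may set $h'=b$ on the clusters inside $\Gamma$ that do not meet it. By the maximum principle, $|h'-b|^2\le\sR_\Gamma\En'$ inside $\Gamma$. Let $\psi$ be the optimal potential for $\sC$, and put $g=h'-\psi(h'-b)$. This function is constant on $B(z,2s)$, so it is defined on $\omega$ as well. Also $\En(\nabla g-\theta')\le C(1+\sR_\Gamma\sC)\En'$.

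\emph{A flow.} Decompose $\theta'$ into cycles that follow its direction. None of them stays inside $\Gamma$, since $h'$ increases along them. Replace each excursion from $\Gamma$ that visits $B(z,s)$ by a unit flow between its endpoints that lies in $B(z,10s)\setminus B(z,s)$ and has energy at most $\sR_\Gamma$. As in the proof of Lemma~\ref{lem:reroute}, these excursions have total weight at most $(\sC\En')^{1/2}$. We obtain $\vartheta\in\cZ(\omega\setminus B(z,s))$ with $\En(\vartheta-\theta')\le C(1+\sR_\Gamma\sC)\En'$.

On $\omega$, the field $\nabla g-\theta$ is the gradient of a periodic function. It is therefore orthogonal to $\theta-\vartheta\in\cZ(\omega)$, and so $\En(\theta-\vartheta)\le\En(\nabla g-\vartheta)$. Both $\vartheta$ and $\nabla g$ vanish on the edges meeting $B(z,s)$, and \eqref{eq:ins} follows.

Call $s$ \emph{good} if the crossings exist and $\sR_\Gamma\sC\le(s/L)^7$. This event depends only on the labels in $B(z,10s)\setminus B(z,s)$. By \eqref{eq:exp} and Lemmas~\ref{lem:R} and \ref{lem:C}, it fails with probability at most $C_M(s/L)^{-M}$, for every $M$.

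Let $s_j=10^jr$, and let $J$ be the first $j\ge0$ for which $s_j$ is good or exceeds $N/100$. On $\{J=j\}$ with $s_j\le N/100$, apply \eqref{eq:ins} with $\omega'$ obtained by resampling the labels in $B(z,s_j)$. The key point is that $V\one_{\{J\ge j\}}$ depends only on the original labels in that box. It is therefore independent of $\omega'$. By \eqref{eq:upper},
\[
\E\big[V\En(\theta_p;B(z,r));\,J=j\big]\le C\|V\|_2\,\P(J\ge j)^{1/2}(s_j/L)^9L^2/\fq_L .
\]
If $s_j>N/100$, the same bound follows from $\En(\theta_p)\le2N^2$ and $N\ge L^2$. Summing over $j$ proves the lemma. \qed

\section{Uniform homogenization: proof of Proposition \ref{prop:sigma}}\label{sec:hom}

In this section $f(x)=x_1$, and $\phi(n,a)=\E\,\Phi(\omega_p\cap B(n),a)/|B(n)|$. By \eqref{eq:Phibd} with $m=L$,
\begin{equation}\label{eq:phiL2}
\|\Phi(\omega_p\cap B(n),a)\|_2\le Cn^2/\fq_L\qquad\text{for }n,a\ge2L .
\end{equation}

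\medskip
\textbf{Patching.} We claim that for $4L\le a\le n/10$,
\begin{equation}\label{eq:H1}
\sigma(p)\le\phi(n,a)+C(a/n)^{1/2}/\fq_L .
\end{equation}
For $z\in(2n-4a)\Z^2$ let $u_z$ be a minimiser for $\Phi(\omega_p\cap B(z,n),a)$. Let $(\varphi_z)$ be a periodic partition of unity on $\mathbb R^2$, with $\varphi_z$ supported in $B(z,n-a)$ and $C/a$-Lipschitz. Put $u=\sum_z(\varphi_z\circ g_L)u_z$.

Since $|u_z-x_1|\le a$, on each open edge we have
\[
|\nabla u|\le\Big(\sum_z|\nabla u_z|^2\Big)^{1/2}+C|\nabla g_L| .
\]
The last term is needed only near the overlaps, which make up a fraction $Ca/n$ of the plane. Average $u-x_1$ over translations of both grids, and use the result in \eqref{eq:D}. Together with \eqref{eq:g} and \eqref{eq:phiL2}, this gives \eqref{eq:H1}.

\medskip
\textbf{Coarse gradients.} We return to the torus, with $\theta_p=\nabla h$. We use a standard planar fact. If a region contains no closed path of diameter $r$, then its rectangles of width $r$ have lengthwise open crossings. These form a connected grid, which meets every open path of diameter $10r$ in the region.

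Let $\mathcal N$ be the event that no closed path has diameter at least $N/10^4$. On $\mathcal N$, let $\mathcal C$ be the cluster of the corresponding grid. Let $\alpha(z)$ be the site of $\mathcal C$ nearest to $z$, with ties broken covariantly. Define
\[
H_j(z)=\one_{\mathcal N}\big(h(\alpha(z+Le_j))-h(\alpha(z))\big),\qquad j=1,2 .
\]
Since $h(\alpha(z))-z_1$ is periodic, translation invariance gives $\E H_j=L\one_{\{j=1\}}\P(\mathcal N)$.

Take the least $r\in\{L,2L,4L,\dots\}$ such that, for every $r'=2^ir$ with $i\ge0$, no closed path of diameter at least $r'$ meets $B(z,100r')$. On $\mathcal N$, the grids at these scales belong to $\mathcal C$. Hence
\[
H_j(z)^2\le\sR(z,100r)\,\En(\theta_p;B(z,300r)).
\]
If $r>L$, then a closed path of diameter at least $r/2$ meets $B(z,50r)$. This is a local event, of probability at most $Ce^{-cr/L}$. Sum over $r$, using Lemma~\ref{lem:R} together with Lemma~\ref{lem:dec} or the Cauchy--Schwarz inequality. We obtain
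\begin{equation}\label{eq:H}
\E H_j^2\le CL^2,\qquad \E|H_j|\le CL(\fq_L\sigma_N)^{1/2}.
\end{equation}
In particular $\sigma_N\ge c/\fq_L$ for large $N$.

\medskip
\textbf{A scale at which the potential is flat.} We claim that for each small $\delta$ there is a finite set of integers $K\ge10/\delta$ with the following property. For every $p$ and all large $N$, some $K$ in the set satisfies
\begin{equation}\label{eq:H2}
\phi(n,C\delta n)\le\sigma_N(p)+C\delta^{1/2}/\fq_L,\qquad n=KL .
\end{equation}

Let $M$ and $J$ be large, depending only on $\delta$. Put $r_i=M^iL$, and let $H_j^i(z)$ be the conditional expectation of $H_j(z)$ given $\omega_p\cap B(z,r_i)$. This is a martingale in $i$. By \eqref{eq:H}, there is an $i\le J$ with $\sum_j\E(H_j^{i+1}-H_j^i)^2\le CL^2/J$.

Put $n=r_{i+1}/10$, and let $\cF$ be generated by $\omega_p\cap B(3n)$. For $z\in B(2n)$ we have $B(z,r_i)\subset B(3n)\subset B(z,r_{i+1})$. Therefore
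\begin{equation}\label{eq:def}
\big\|\E[H_j(z)\mid\cF]-H_j^i(z)\big\|_2\le CL/\sqrt J .
\end{equation}

Draw horizontal and vertical lines in $B(2n)$ through points of $L\Z^2$, at spacing about $\delta n$. The field $H_j^i$ has range of dependence $2r_i$. By Kolmogorov's inequality, its centred partial sums over the points of $L\Z^2$ on a line have a maximum of $L^2$ norm at most $C\sqrt{nr_i}\le Cn/\sqrt M$. Combine this with \eqref{eq:def}. With probability at least $1-\delta$, along every line in direction $e_j$, all partial sums of $\E[H_j(z)\mid\cF]-L\one_{\{j=1\}}$ are at most $\delta n$ in absolute value.

Let $s=L(n/L)^{1/10}$. On the event that $B(3n)$ contains no closed path of diameter $s$, let $\cK$ be the component of $\omega_p\cap B(3n)$ containing the grid at scale $s$. Let $\mathcal G$ be the intersection of this event with $\mathcal N$ and $\{\cK\subset\mathcal C\}$. By \eqref{eq:exp}, $\P(\mathcal G^c)$ decays faster than any power of $n/L$. Define $u$ on $\cK$, up to a constant, by
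\[
u(y)-u(y')=\E\big[(h(y)-h(y'))\one_{\mathcal G}\mid\cF\big].
\]
Then $u$ is harmonic away from the boundary of $B(3n)$. By Jensen's inequality, $\E\,\nabla u(e)^2\le\E\,\theta_p(e)^2$ for each edge $e$.

For $z\in B(2n+L)$, the site $\alpha(z)$ coincides on $\mathcal G$ with the nearest site $\alpha'(z)$ of $\cK$. So $u(\alpha'(z+Le_j))-u(\alpha'(z))$ differs from $\E[H_j(z)\mid\cF]$ by at most $CL\P(\mathcal G^c)^{1/2}$ in $L^1$. This error is negligible after summing along the lines.

It remains to pass from the sites $\alpha'(z)$ to all of $\cK$. If $y\in\cK$ is within distance $L$ of a point $z$ on a line, then
\[
|u(y)-u(\alpha'(z))|^2\le\sR(z,100s)\,\En(\nabla u;B(z,300s)).
\]
We bound both factors simultaneously for the $Cn/(\delta L)$ points $z\in L\Z^2$ on the lines, with probability at least $1-C\delta$. The first factor is at most $(n/L)^{1/2}\fq_L$, by Lemma~\ref{lem:R}. The second is at most $\delta^{-2}(n/L)s^2/\fq_L$, by Markov's inequality and \eqref{eq:upper}. The product is at most $\delta^{-2}(n/L)^{1.7}L^2$, which is less than $\delta^2n^2$ for large $M$.

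After subtracting a constant, we therefore have $|u-x_1|\le C\delta n$ at all sites of $\cK$ on the lines. The maximum principle extends this bound to $\cK\cap B(n)$. The components of $\omega_p\cap B(n)$ outside $\cK$ have diameter at most $Cs$, and we take $u$ constant on each of them.

Thus, with probability at least $1-C\delta$, $\Phi(\omega_p\cap B(n),C\delta n)$ is at most the energy of $u$ within $B(n)$. The mean of that energy is at most $|B(n)|\sigma_N$. On the remaining event we use \eqref{eq:phiL2}. This proves \eqref{eq:H2}.

\medskip
\textbf{Conclusion.} Every test function in \eqref{eq:D} can be used on large tori, so $\limsup_N\sigma_N\le\sigma$. By \eqref{eq:H1} and \eqref{eq:H2}, $\sigma\le\liminf_N\sigma_N+C\delta^{1/2}/\fq_L$ for every small $\delta$. Hence $\sigma_N\to\sigma$, and \eqref{eq:H2} holds with $\sigma$ in place of $\sigma_N$.

Choose a sequence of $p$ along which $\sigma\fq_L$ tends to its lower limit and the integer $K$ in \eqref{eq:H2} is constant. Let $n=KL$. Apply \eqref{eq:H1}, then Lemma~\ref{lem:comp} with $\kappa=\delta$, and then \eqref{eq:H2} along this sequence. Since $\fq_n/\fq_L$ converges, we find
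\begin{align*}
\limsup_{p\searrow p_c}\sigma\fq_L&\le\limsup_{p\searrow p_c}\fq_L\,\phi((1-3\delta)n,C\delta n)+C\delta^{1/2}\\
&\le\liminf_{p\searrow p_c}\fq_L\,\phi(n,C\delta n)+C\delta^{1/2}\ \le\ \liminf_{p\searrow p_c}\sigma\fq_L+C\delta^{1/2}.
\end{align*}
So the limit exists. It is finite by \eqref{eq:upper} and positive by \eqref{eq:H}. \qed

\section{The density: proof of Proposition \ref{prop:rho}}\label{sec:dens}

Let $A_n$ be the event that $0$ and $e_1$ are open and connected to distance $n$, so that $\rho(p)=\P_p(A_\infty)$. Kesten's estimates \cite{Kes87,Nol} give
\begin{equation}\label{eq:kes}
\rho(p)\asymp\P_{p_c}(A_L),\qquad\P_p(A_n)=\big(1+O(\eps w(n))\big)\P_{p_c}(A_n)\quad\text{for }n\le L .
\end{equation}

\medskip
\textbf{Derivatives.} Let $\mathcal P$ be the number of pivotal sites for $A_n$. A mixed second difference of $\one_{A_n}$ is positive only if both sites are pivotal when both are open. So the first two derivatives of $\P_p(A_n)$ are at most $C\,\E[\mathcal P;A_n]$ and $C\,\E[\mathcal P^2;A_n]$.

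Let $\mathcal P_r$ count the pivotal sites with $r<|x|\le2r$, where $r\le n/10$. These sites are $r/4$-important, and this property depends only on $B(3r)\setminus B(r/2)$. For $r\le L$, independence, quasi-multiplicativity and Lemma~\ref{lem:imp}(a) give $\E[\mathcal P_r^2;A_n]\le C\rho\,w(r)^2$. For $r>L$, a pivotal site forces a closed path of diameter at least $r/4-1$. By \eqref{eq:exp} the bound becomes $C\rho\,\eps^{-2}e^{-cr/L}$. The sites with $|x|>n/10$ contribute $o(1)$ as $n\to\infty$, for the same reason.

By Minkowski's inequality and \eqref{eq:potter}, $\limsup_n\E[\mathcal P^2;A_n]\le C\rho/\eps^2$, locally uniformly in $p$. This proves the Lipschitz property and the bound on $\rho''$.

\medskip
\textbf{Regular variation.} Let $a_p(r,n)$ be the probability that $B(r)$ is connected to distance $n$. For $p\ge p_c$ and $r<n<n'\le\infty$ we have
\begin{equation}\label{eq:coup}
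\Big|\P_p(A_{n'}\mid A_n)-\frac{a_p(r,n')}{a_p(r,n)}\Big|\le C(r/n)^c .
\end{equation}
This is the one-arm coupling of \cite{GPS13}, whose proof works for all $p\ge p_c$. Indeed, couple the two conditioned laws site by site, so that both dominate a sample of $\P_p$. Explore outwards from $B(r)$ until the first open circuit of that sample. It lies in $B(n)$ except with probability $C(r/n)^c$. Outside this circuit the two conditioned laws coincide.

Take $n=\delta L$ and $r=\delta'L$. By Theorem~\ref{thm:GPS}(iii) and \eqref{eq:exp}, $a_p(r,\infty)/a_p(r,n)$ converges as $p\searrow p_c$. Letting $\delta'\searrow0$ in \eqref{eq:coup} shows that $\P_p(A_\infty\mid A_{\delta L})$ converges. In the same way $\P_{p_c}(A_L\mid A_{\delta L})$ converges. Both limits are positive.

It follows that $\P_{p_c}(A_n)$ is regularly varying, and its index is $-5/48$ by \cite{LSW}. By \eqref{eq:kes}, the ratio $\rho(p)/\P_{p_c}(A_L)$ lies within a factor $1+O(\delta^{1/2})$ of a convergent quantity, for every small $\delta$. It therefore converges, to a positive limit. So $\rho$ is regularly varying in $\eps$ with index $\frac5{48}\cdot\frac43=\frac5{36}$. \qed

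\end{document}
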